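\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,fit}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem{theorem}
\declaretheorem{lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Qh}{\mathcal{Q}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\graft}{\mathbin{\triangleright}}
\DeclareMathOperator{\profit}{profit}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Trim}[1]{\textnormal{\textsc{Trim}}(#1)}
\newcommand{\Recurse}[1]{\textnormal{\textsc{Recurse}}(#1)}
\newcommand{\AllBut}[1]{\textnormal{\textsc{AllBut}}(#1)}
\newcommand{\SET}[1]{\textnormal{\texttt{SET}}(#1)}
\newcommand{\REPORT}{\textnormal{\texttt{REPORT}}()}

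\title{A Simple Way to Enumerate All Directed Spanning Trees\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the task of listing the $N$ directed spanning trees of a rooted directed graph with $n$ nodes and $m$ edges, where each tree is described by how it differs from its predecessor. Gawrychowski and Knapik [arXiv 2026] recently solved it in optimal $\Oh(n+m+N)$ time, with $\Oh(n+m)$ space and $\Oh(m)$ delay. Their proof describes the graphs that have few directed spanning trees and develops several data structures to process such graphs quickly.

We give a short proof of the same theorem. Our algorithm is a deletion--contraction recursion in which every call takes linear time. We show that one can always branch so that a simple potential, essentially the number of edges minus the number of nodes, grows by a constant factor when summed over the subproblems. The running time is then a telescoping sum. The only result used as a black box is the linear-time computation of dominators.
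\end{abstract}

\section{Introduction}

An enumeration algorithm has to produce every solution of a problem exactly once. Since there can be exponentially many solutions, its running time is measured against their number as well as the size of the input. The best one can hope for is to read the input and then spend constant time per solution on average. This leaves no time to write the solutions down in full, so after the first one only the changes are printed.

Here the solutions are the directed spanning trees, or \emph{arborescences}, of a directed graph with a given root. Let $n$, $m$ and $N$ be the numbers of nodes, edges and solutions. For spanning trees of undirected graphs, $\Oh(n+m+N)$ time was reached by Kapoor and Ramesh~\cite{KR95}, and together with linear space by Shioura, Tamura, and Uno~\cite{STU97}. The directed case took much longer. Gabow and Myers~\cite{GM78} needed $\Oh(n+m+Nm)$ time, and Kapoor and Ramesh~\cite{KR00} needed $\Oh(n^3+Nn)$. Uno first reduced the problem to maintaining a minimum spanning tree~\cite{Uno96} and then obtained $\Oh(n+m\log n+N\log^2 n)$ time directly~\cite{Uno98}. The optimal bound is due to Gawrychowski and Knapik~\cite{GK26}. In a related direction, Chen~\cite{Chen26} proved that arborescences can be ordered so that consecutive ones differ by a single exchange of edges. We place no such requirement on the order.

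\paragraph{Overview of the previous algorithms.}
The classical scheme~\cite{Minty65,RT75,GM78} picks an edge and lists separately the trees that contain it and the trees that avoid it. Uno~\cite{Uno98} added two steps. \emph{Trimming} deletes the edges that lie in no arborescence and contracts those that lie in all of them. \emph{Balancing} selects an edge for which both subproblems have many solutions. With trimming done in linear time through dominators, this gives $\Oh(n+m+N\log n)$ time, as noted in~\cite{GK26}. A cycle with edges in both directions shows where the logarithm comes from: it has only $n$ arborescences, and branching on one edge at best cuts it in half.

Gawrychowski and Knapik~\cite{GK26} fix one arborescence and classify the others by the first of its edges that they miss. Trimming all these subproblems separately is affordable if the graph has at least $m^4$ arborescences. They prove that any other graph, once trimmed and with its parallel edges merged, decomposes into polylogarithmically many bidirected paths, called chains. The subproblems are then extracted from a compressed copy of the graph. This uses two specially chosen edge-disjoint arborescences~\cite{GT16}, batched radix sorting, and offline union--find~\cite{GT85}.

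For undirected graphs there is a much shorter argument, due to Uno~\cite{Uno15}. His \emph{push-out} amortisation applies when each recursive call either has many children or has children whose total size exceeds its own by a constant factor. It suffices to take an arbitrary edge and branch at once on all edges parallel to it, or on all edges in series with it.

\paragraph{Our result.}
We show that the directed case can be handled in the same spirit. This gives a new proof of the main theorem of~\cite{GK26}, with all three of its bounds and with parallel edges allowed.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
There is a deterministic algorithm that lists the $N$ arborescences of a rooted directed graph with $n$ nodes and $m$ edges in $\Oh(n+m+N)$ time, using $\Oh(n+m)$ space. The first arborescence is reported after $\Oh(n+m)$ time, and each further one within $\Oh(m)$ time of the previous one.
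\end{restatable}

\paragraph{Overview of the new algorithm.}
Every recursive call receives a trimmed graph, partitions its arborescences, and recurses on the parts. A call on a graph with $n'$ nodes and $m'$ edges takes $\Oh(m')$ time and is assigned the potential $m'-n'+3$. The leaves of the recursion then have total potential $2N$. So it is enough to make the total potential of the children of every call exceed that of the call by $\Omega(m')$. We refer to this surplus as the \emph{profit}.

Branching on a single edge is profitable when many edges remain usable on both sides. In contrast to the undirected case, the edge has to be chosen with care. Our main observation is that if three edges leave a tree grown from the root, then every edge beyond that tree and their heads remains usable on both sides for at least two of the three. When this does not give enough profit, we find a node of large in-degree or a long chain. The former yields either a profitable edge or many parallel edges. Many parallel edges, like a long chain, let us branch into many subproblems that share one graph and cost constant time each.

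Several ingredients are borrowed. Trimming is from~\cite{Uno98}, and its implementation with dominators and the role of chains are from~\cite{GK26}. The potential is a form of push-out amortisation, and our two multiway branchings are directed counterparts of those in~\cite{Uno15}. Partitioning along a sequence of edges goes back at least to Lawler~\cite{Lawler72}, and for the delay we use the known technique of alternating the moment of output with the depth~\cite{Uno03}. The new part is the proof that a profitable branching always exists (\Cref{sec:split}). It needs no lower bound on the number of arborescences, and it replaces the chain decomposition, the compressed graph, the batching and the merging of parallel edges in~\cite{GK26}.

\paragraph{Computational model.}
As in~\cite{GK26}, we work on a Word RAM whose words can hold $n$ and $m$. The output is write-only and does not count towards the space. The number $N$ is never stored.

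\section{Preliminaries}

\paragraph{Rooted graphs.}
A graph $G=\langle V,E,r\rangle$ is directed, has root $r$, and may contain parallel edges. It has $n(G)$ nodes and $m(G)$ edges, while plain $n$ and $m$ refer to the input. An edge $e=(u,v)$ has tail $u$ and head $h(e)=v$, and $d(v)$ is the in-degree of $v$. An edge \emph{leaves} a set $X\subseteq V$ if its tail is in $X$ and its head is not, and it \emph{enters} $X$ if it leaves $V\setminus X$. Contractions may change the tail of an edge, but never its head or its identity.

We store a doubly linked list of nodes and, for each node, a doubly linked list of its outgoing edges. An edge records only its head. Tails, lists of incoming edges and a consecutive numbering of the nodes are computed in scratch memory, in linear time, whenever they are needed. One graph search checks that all nodes of the input are reachable from $r$. If they are not then $N=0$, so from now on every graph has this property. In particular, $n(G)\le m(G)+1$.

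\paragraph{Dominators.}
A node $v$ \emph{dominates} $u$ if $v$ lies on all paths from $r$ to $u$. This is the ancestor relation of a tree, the dominator tree.

\begin{lemma}[\cite{BGKRTW08}]
\label{lem:dom}
The dominator tree of $G$ can be computed deterministically in $\Oh(n(G)+m(G))$ time.
\end{lemma}

\paragraph{Directed spanning trees.}
A \emph{partial arborescence} is the edge set of a tree that contains $r$ and is directed away from $r$. It \emph{spans} the nodes of this tree, so the empty set spans just $r$. A set of nodes is \emph{grounded} if it is the node set of such a tree. An \emph{arborescence} is a partial arborescence that spans all of $V$, and $\Ah(G)$ is the set of arborescences of $G$. We write $T+e$ and $T-e$ for adding and removing an edge.

\paragraph{Enumerating arborescences.}
The current solution is kept in a global array $\cur$ that holds one incoming edge for every node other than $r$. The operation $\SET{e}$ assigns $\cur[h(e)]\gets e$, and $\SET{F}$ does so for all $e\in F$. We keep a duplicate-free list of the entries written since the last report, together with their old values. The operation $\REPORT$ prints the entries that have changed and empties the list. It takes $\Oh(n)$ time in the worst case, and constant time once the scan of the list is charged to the writes.

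\section{Tools and Algorithm Overview}

\paragraph{Grafting.}
Most arborescences in our proofs come from one folklore operation. Let $S$ be a partial arborescence with node set $R$, and let $T$ be an arborescence. \emph{Grafting} $S$ onto $T$ produces
\[ S\graft T = S\cup\{f\in T : h(f)\notin R\}. \]
This is again an arborescence. Indeed, it has one edge into each node other than $r$, and the nodes of $R$ are reached through $S$. For any other node $v$, the path from $r$ to $v$ in $T$ is retained from its last node in $R$ onwards.

\paragraph{Trimming.}
Following~\cite{GK26}, an edge is \emph{useless} if it is in no arborescence and \emph{forced} if it is in all of them. A graph without such edges is \emph{trimmed}. A trimmed graph has no loops and no edges into $r$, and $d(v)\ge2$ for all $v\ne r$.

\begin{lemma}
\label{lem:trim}
In linear time we can find the set $F$ of forced edges of $G$ and turn $G$ into a trimmed graph $\Trim{G}$ such that $\Ah(G)=\{F\cup T: T\in\Ah(\Trim{G})\}$. This changes $\Oh(1)$ pointers of the representation per removed edge.
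\end{lemma}

\begin{proof}
An arborescence containing $e=(u,v)$ has a path from $r$ to $u$ that avoids $v$. Conversely, if $Q$ is such a simple path, then grafting $Q+e$ onto any arborescence gives one containing $e$. So $e$ is useless exactly when $v$ dominates $u$. By \Cref{lem:dom}, all edges can be tested in linear time, using preorder and postorder numbers in the dominator tree. We delete the useless ones.

Now an edge $e=(u,v)$ is forced exactly when it is the only edge into $v$. We \emph{contract} it: we delete $e$ and $v$, and append the list of $v$ to the list of $u$. The map $T\mapsto T-e$ is a bijection between the arborescences before and after this step. All forced edges lie in any search tree from $r$, and we contract them from the bottom of that tree upwards. Then each still has its original tail when its turn comes, so each contraction takes constant time.
\end{proof}

\paragraph{Splitting.}
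Let $G$ be trimmed. A sequence $\sigma=(e_1,\ldots,e_s)$ of $s\ge1$ distinct edges partitions $\Ah(G)$ into \emph{parts} $\Ph_1,\ldots,\Ph_{s+1}$. The part $\Ph_i$ consists of the arborescences that avoid $e_1,\ldots,e_{i-1}$ and, if $i\le s$, contain $e_i$. We call $\sigma$ a \emph{split} of length $s$ if the following hold.
\begin{description}
\item[(S1)] All parts are nonempty.
\item[(S2)] For every $i$ with $2\le i<s$ there is an edge $e'_i$, given together with $\sigma$, such that $h(e'_i)=h(e_i)$ and $\Ph_{i+1}=\{T-e_i+e'_i : T\in\Ph_i\}$.
\end{description}
In particular, every single edge of $G$ is a split.

We describe $\Ph_i$ by the set $F_i$ of edges common to all its members and a trimmed graph $G_i$ with $\Ph_i=\{F_i\cup T:T\in\Ah(G_i)\}$. To build $(F_i,G_i)$ \emph{from scratch}, we delete $e_1,\ldots,e_{i-1}$ and, if $i\le s$, all edges into $h(e_i)$ except $e_i$, and then apply \Cref{lem:trim}. This takes $\Oh(m(G))$ time. It is only necessary for $i\in\{1,2,s+1\}$, because for $3\le i\le s$ condition (S2) lets us take
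\[ G_i=G_{i-1} \qquad\text{and}\qquad F_i=F_{i-1}-e_{i-1}+e'_{i-1}. \]
The edges of $G_i$ are those that occur in some but not all members of $\Ph_i$. Hence no $G_i$ contains $e_1$, and $m(G_i)<m(G)$.

\paragraph{Algorithm overview.}
The algorithm chooses a split and recurses on $G_1,\ldots,G_{s+1}$. The choice is guided by the following quantities. For a nonempty family $\Ph\subseteq\Ah(G)$, let $d_\Ph(v)$ be the number of edges into $v$ that occur in members of $\Ph$, and put
\[ \mu(\Ph)=\sum_{v\ne r}\bigl(d_\Ph(v)-1\bigr),\qquad \Phi(\Ph)=\mu(\Ph)+2. \]
We abbreviate $\mu(\Ah(G))$ and $\Phi(\Ah(G))$ to $\mu(G)$ and $\Phi(G)$. Trimming does not affect these values, since the head of a forced edge contributes zero. Thus $\Phi(\Ph_i)=\Phi(G_i)$. For a trimmed graph we have $\mu(G)=m(G)-n(G)+1\ge m(G)/2$, as all nodes other than $r$ have in-degree at least two. The \emph{profit} of a split is
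\[ \profit(\sigma)=\sum_{i=1}^{s+1}\Phi(G_i)-\Phi(G). \]
It can be computed in $\Oh(m(G))$ time by building $G_1$, $G_2$ and $G_{s+1}$. The next lemma, proved in \Cref{sec:split}, is the core of the paper.

\begin{restatable}{lemma}{splitlemma}
\label{lem:split}
Given a trimmed graph $G$ with at least one edge, we can find in $\Oh(m(G))$ time a split with profit at least $m(G)/42$.
\end{restatable}

\section{Algorithm Details}

We apply \Cref{lem:trim} to the input, execute $\SET{F}$ for its forced edges, and run the following procedure on the trimmed graph.

\medskip
\begin{algorithm}[H]
\caption{$\Recurse{G}$}
\eIf{$G$ has no edges}{
  $\REPORT$\;
}{
  find a split $(e_1,\ldots,e_s)$ with \Cref{lem:split}\;
  \For{$i=1,2,\ldots,s+1$}{
    \eIf{$i\in\{1,2,s+1\}$}{
      build $(F_i,G_i)$ from scratch and $\SET{F_i}$\;
    }{
      let $G_i$ be $G_{i-1}$ and $\SET{e'_{i-1}}$\;
    }
    $\Recurse{G_i}$\;
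  }
}
\end{algorithm}

\begin{theorem}
\label{thm:time}
The algorithm reports every arborescence exactly once and runs in $\Oh(n+m+N)$ time.
\end{theorem}

\begin{proof}
We claim that $\Recurse{G}$ writes only the entries of $\cur$ that belong to nodes of $G$, and that over its reports these entries run through $\Ah(G)$ without repetition. This follows by induction on $m(G)$. The heads of $F_i$ are precisely the nodes of $G$ missing from $G_i$, so $\cur$ holds $F_i$ throughout the $i$-th recursive call, and that call reports $\Ph_i$.

The recursion tree therefore has $N$ leaves. Each is a call on a single node, which takes constant amortised time and has $\Phi=2$. Any other call, on a graph $G$ with split $\sigma_G$, takes $\Oh(m(G))$ time outside its recursive calls. When we add up the profits of these inner calls, all terms cancel except those of the leaves and of the topmost call, whose graph we denote by $G_{\mathrm{top}}$. Hence
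\begin{equation}
\label{eq:total}
\sum_{\text{inner calls}} m(G)\;\le\;42\sum_{\text{inner calls}}\profit(\sigma_G)\;=\;42\bigl(2N-\Phi(G_{\mathrm{top}})\bigr)\;\le\;84N.
\end{equation}
The initial trimming adds $\Oh(n+m)$.
\end{proof}

\section{Finding a Profitable Split}
\label{sec:split}

Throughout this section $G=\langle V,E,r\rangle$ is trimmed and has at least one edge. Our goal is the following.

\splitlemma*

We will construct a constant number of splits, compute their profits, and return the best one. We start with a formula for the profit of a single edge $e$. Call an edge \emph{$e$-shared} if it occurs both in an arborescence that contains $e$ and in one that avoids $e$. Let $c_e(w)$ be the number of $e$-shared edges into $w$. Arborescences of both kinds exist, and grafting onto them shows that
\begin{equation}
\label{eq:shared}
\text{if a partial arborescence does not span $h(e)$, then all its edges are $e$-shared.}
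\end{equation}

\begin{lemma}
\label{lem:formula}
For every edge $e$,
\[ \profit(e)=1+\sum_{w\notin\{r,h(e)\}}\bigl(c_e(w)-1\bigr), \]
and every term of the sum is nonnegative. Every split of length $s$ has profit at least $s$.
\end{lemma}

\begin{proof}
Let $\Ph_1,\Ph_2$ be the parts of $e$. No edge is useless, so $d_{\Ph_1}(w)+d_{\Ph_2}(w)=d(w)+c_e(w)$ for all $w\ne r$. Hence $\profit(e)=2+\sum_{w\ne r}(c_e(w)-1)$. The formula follows because $c_e(h(e))=0$.

Next, let $w\notin\{r,h(e)\}$, and let $Q$ be a shortest path from $r$ to the set $\{w,h(e)\}$. If $Q$ ends at $w$, then its last edge is $e$-shared by~\eqref{eq:shared}. If $Q$ ends at $h(e)$, take an arborescence $T$ that contains $e$ if and only if $Q$ does not. Exactly one of $T$ and $Q\graft T$ contains $e$, and the two have the same edge into $w$. In both cases $c_e(w)\ge1$. In particular, an edge of a trimmed graph always has profit at least~$1$.

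Finally, consider a split $(e_1,\ldots,e_s)$ with parts $\Ph_1,\ldots,\Ph_{s+1}$. The family $\Qh_i=\Ph_i\cup\dots\cup\Ph_{s+1}$ is the set of arborescences of $G$ with $e_1,\ldots,e_{i-1}$ deleted. For $i\le s$, condition (S1) implies that $e_i$ survives the trimming of this graph. Its profit there is $\Phi(\Ph_i)+\Phi(\Qh_{i+1})-\Phi(\Qh_i)\ge1$. These $s$ quantities add up to the profit of the split.
\end{proof}

Define the \emph{weight} of $X\subseteq V\setminus\{r\}$ as $\wt(X)=\sum_{v\in X}(d(v)-1)$, so that the total weight is $\mu(G)$. The next two lemmas convert weight into profit, first for a single node and then for the complement of a grounded set.

\begin{lemma}
\label{lem:node}
Given a node $z\ne r$, we can find in linear time a split with profit at least $(d(z)-1)/2$.
\end{lemma}

\begin{proof}
Search the graph from $r$ without ever visiting $z$. As no edge is useless, the search reaches the tails of all edges into $z$. Let $u$ be the last of these tails to be reached, and let $f_1,\ldots,f_p$ be the edges from $u$ to $z$.

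If $p>1$, then $(f_1,\ldots,f_{p-1})$ is a split with $f'_i=f_{i+1}$, since parallel edges are interchangeable. Its profit is at least $p-1$ by \Cref{lem:formula}.

If $p<d(z)$, then $u\ne r$. Let $e$ be the edge by which the search reached $u$, and let $S$ be the search tree just before that step. For each of the $d(z)-p$ edges $f$ into $z$ whose tail is not $u$, the set $S+f$ is a partial arborescence that does not span $u$. By~\eqref{eq:shared} and \Cref{lem:formula}, $\profit(e)\ge c_e(z)\ge d(z)-p$.

One of the numbers $p-1$ and $d(z)-p$ is at least $(d(z)-1)/2>0$, and we return the corresponding split.
\end{proof}

\begin{lemma}
\label{lem:cut}
Let $R$ be a grounded set that is left by at least three edges, or by two edges with a common head. Given $R$, we can find in linear time a split with profit at least $\wt(V\setminus R)/9$.
\end{lemma}

\begin{proof}
Let $S$ be a partial arborescence with node set $R$. Let $L$ consist of three edges leaving $R$, or of two such edges with a common head. Consider a node $w\notin R$ that is not the head of an edge of $L$, and an edge $f$ into $w$. We claim that $f$ is $e$-shared for at least two edges $e\in L$.

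Take an arborescence $T$ containing $f$. After grafting $S$ onto it, we may assume that $S\subseteq T$. For each $e\in L$, the arborescence $(S+e)\graft T$ contains both $e$ and $f$. If $L$ consists of two edges with a common head, each of these two arborescences avoids the other edge of $L$, and the claim follows. If $|L|=3$, let $Q$ be the path from $r$ to $w$ in $T$. It ends with $f$. No edge of $T$ enters $R$, so $Q$ leaves $R$ only once, and at least two edges $e\in L$ are not on $Q$. For each of them, grafting $S\cup Q$ onto an arborescence that avoids $e$ gives one that contains $f$ and avoids $e$. This proves the claim.

Summing over the edges $f$ into $w$ and using $d(w)\ge2$, we obtain
\[ \sum_{e\in L}\bigl(c_e(w)-1\bigr)\ge 2d(w)-3\ge d(w)-1. \]
By \Cref{lem:formula}, the nodes $w$ considered above have total weight at most $\sum_{e\in L}\profit(e)$. The rest of $V\setminus R$ consists of at most three heads of edges of $L$, and we apply \Cref{lem:node} to each of them. If $P$ is the largest profit among the resulting splits and the edges of $L$, then $\wt(V\setminus R)\le 3P+3\cdot2P=9P$.
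\end{proof}

It remains to show that two applications of \Cref{lem:cut} cover everything except one node and one chain. See \Cref{fig:path}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth,
  vx/.style={circle,draw,inner sep=0pt,minimum size=9mm,font=\small},
  grp/.style={draw,dashed,rounded corners,inner sep=5pt}]
\node[vx] (r) at (0,0) {$r$};
\node[vx] (p1) at (1.6,0) {$v_1$};
\node (p2) at (2.9,0) {$\cdots$};
\node[vx] (p3) at (4.2,0) {$v_j$};
\node[vx] (c1) at (5.9,0) {$v_{j+1}$};
\node (c2) at (7.5,0) {$\cdots$};
\node[vx] (c3) at (9.1,0) {$v_{k-1}$};
\node[vx] (k) at (10.8,0) {$v_k$};
\node[grp,minimum height=12.5mm] (x) at (12.9,0) {$V\setminus R_k$};
\draw[->] (r) -- (p1);
\draw[->] (p1) -- (p2);
\draw[->] (p2) -- (p3);
\draw[->] (p3) -- (c1);
\draw[->] (c1) to[bend left=20] (c2);
\draw[->] (c2) to[bend left=20] (c1);
\draw[->] (c2) to[bend left=20] (c3);
\draw[->] (c3) to[bend left=20] (c2);
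\draw[->] (c3) -- (k);
\draw[->] (k) -- (x);
\draw[->,rounded corners] (r.north) -- (0,1.2) -- node[above] {$g$} (12.9,1.2) -- (x.north);
\node[grp,fit=(p1)(p3),label=below:{$H_j$}] {};
\node[grp,fit=(c1)(c3),label=below:{$C$}] {};
\end{tikzpicture}
\caption{The four pieces of $V\setminus\{r\}$ in the proof of \Cref{lem:split}. Edges directed to the left are drawn only inside $C$.}
\label{fig:path}
\end{figure}

\begin{proof}[Proof of \Cref{lem:split}]
Fix an edge $g=(r,t)$. We grow a path $r=v_0,v_1,\ldots$ that avoids $t$, and write $R_i=\{v_0,\ldots,v_i\}$ and $H_i=R_i\setminus\{r\}$. Since $g$ is not forced, some edge other than $g$ leaves $R_i$. If there is exactly one such edge and its head is not $t$, we call this edge $a_{i+1}$, call its head $v_{i+1}$, and continue. Otherwise we stop and set $k=i$. For $i\ge1$ only $g$ and $a_i$ leave $R_{i-1}$, so all edges other than $g$ that leave $R_i$ have tail $v_i$. Thus we do obtain a path, and it is found in linear time.

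\medskip\noindent\emph{Beyond the path.}
The set $R_k$ is grounded. By the stopping rule, it is left by at least three edges or by two edges with head $t$. \Cref{lem:cut} gives a split with profit at least $\wt(V\setminus R_k)/9$.

\medskip\noindent\emph{The beginning of the path.}
Let $1\le i<k$. As there are no edges into $r$, the only edge leaving $H_i$ is $a_{i+1}$. An arborescence that avoids $a_{i+1}$ reaches all nodes outside $H_i$ without visiting $H_i$, so $V\setminus H_i$ is grounded. Let $j$ be the largest index with $1\le j<k$ such that at least three edges enter $H_j$, or $j=0$ if there is none. We find $j$ in linear time, because the number of edges entering $H_i$ follows from the number for $H_{i-1}$ by inspecting the edges incident to $v_i$. If $j>0$, then \Cref{lem:cut} applied to $V\setminus H_j$ gives a split with profit at least $\wt(H_j)/9$.

\medskip\noindent\emph{The chain.}
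Let $C=\{v_i: j<i<k\}$, and suppose that $C$ is nonempty. Consider $v_i\in C$. The only edge from $R_{i-1}$ to $v_i$ is $a_i$. Since $d(v_i)\ge2$, there is another edge $b_i$ into $v_i$, and any such edge has its tail outside $R_i$. But at most two edges enter $H_i$, and one of them is $a_1$, whose tail is $r$. Hence, for $j<i<k$,
\begin{equation}
\label{eq:chain}
\text{the edges into $v_i$ are exactly $a_i$ and $b_i$, and the edges entering $H_i$ are exactly $a_1$ and $b_i$.}
\end{equation}
In particular $\wt(C)=|C|$. We claim that $(b_{j+1},\ldots,b_{k-1})$ is a split, with $b'_i=a_i$. Denote its parts by $\Bh_{j+1},\ldots,\Bh_k$, so that members of $\Bh_i$ avoid $b_{j+1},\ldots,b_{i-1}$ and, if $i<k$, contain $b_i$.

For (S1), graft the path $a_1,\ldots,a_{i-1}$ onto an arborescence containing $b_i$, or onto any arborescence if $i=k$. The result is in $\Bh_i$.

For (S2), let $j+2\le i\le k-2$. By~\eqref{eq:chain} for $i+1$, the edge $b_i$ does not enter $H_{i+1}$, so its tail is $v_{i+1}$. It forms a cycle with $a_{i+1}$, and therefore an arborescence containing $b_i$ also contains $b_{i+1}$. It follows that $\Bh_i\cup\Bh_{i+1}$ consists of the arborescences that avoid $b_{j+1},\ldots,b_{i-1}$ and contain $b_{i+1}$. An edge with tail $v_i$ either leaves $H_i$ or enters $H_{i-1}$, so it is $a_{i+1}$ or $b_{i-1}$. These arborescences use neither, so $v_i$ is a leaf in each of them. The edge into a leaf can be exchanged freely, and hence replacing $b_i$ by $a_i$ is a bijection from $\Bh_i$ to $\Bh_{i+1}$. This proves the claim. By \Cref{lem:formula}, this split has profit at least $|C|=\wt(C)$.

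\medskip\noindent\emph{Conclusion.}
If $k\ge1$, we also apply \Cref{lem:node} to $v_k$. We have constructed between one and four splits, and we return one with the largest profit $P$. Every node other than $r$ lies in $V\setminus R_k$, in $H_j$ or in $C$, or is equal to $v_k$. Therefore
\[ m(G)/2\le\mu(G)\le 9P+9P+P+2P=21P. \qedhere \]
\end{proof}

\section{Improving Space Complexity}
\label{sec:space}

To use only linear space, all calls work on a single copy of the graph. A call builds $G_i$ by modifying $G$ in place, and logs the old value of each pointer it changes. Before the next construction from scratch, and before returning, it rolls the log back. Every call thus leaves the representation exactly as it found it. The split is not kept either. Its computation is deterministic, so we repeat it before each of the at most three constructions from scratch. The edges $e'_2,\ldots,e'_{s-1}$ are retained only while $2\le i\le s$. All scratch memory is released before recursing. A call still takes $\Oh(m(G))$ time.

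Consider a call on $G$ that is waiting for the call on $G_i$, and let $\delta=m(G)-m(G_i)\ge1$. It holds a constant number of counters, and a log of length $\Oh(\delta)$ by \Cref{lem:trim}. If $2\le i\le s$, it also holds the $s-2$ retained edges. In that case $G_i=G_s$ contains none of $e_1,\ldots,e_s$, because all members of $\Ph_s$ agree on these edges, and so $s\le\delta$. The call therefore occupies $\Oh(\delta)$ words. The values of $\delta$ along the recursion stack add up to at most $m$, which proves the following.

\begin{theorem}
\label{thm:space}
The algorithm can be implemented to run in $\Oh(n+m+N)$ time and $\Oh(n+m)$ space.
\end{theorem}

\section{Improving Delay}
\label{sec:delay}

So far all reports are made at the leaves of the recursion, and descending to a leaf may take long. We move the reports to the inner calls, and make them early or late according to the parity of the depth~\cite{Uno03}.

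\paragraph{The modified procedure.}
For a trimmed graph $G$ and $T\in\Ah(G)$, the procedure $\AllBut{G,T}$ reports all arborescences of $G$ except $T$. If $G$ has no edges, it returns at once. Otherwise it finds a split with \Cref{lem:split} and the index $q$ for which $T\in\Ph_q$. Let $T_q=T\setminus F_q$, and for $i\ne q$ let $T_i$ be the depth-first search tree of $G_i$.

The procedure makes two passes over the parts, each in the cyclic order $q,\ldots,s+1,1,\ldots,q-1$. A pass obtains $G_i$ and places $F_i$ in $\cur$ as before, except that part $q$ is also built from scratch. This makes at most four constructions from scratch per pass.
\begin{itemize}
\item The \emph{reporting pass} executes $\SET{T_i}$ and $\REPORT$ for every $i\ne q$.
\item The \emph{recursive pass} calls $\AllBut{G_i,T_i}$ for every $i$.
\end{itemize}
At even depths of the recursion the reporting pass comes first, and at odd depths it comes second. Both passes perform the same deterministic operations on the same representation of $G$, so they obtain the same trees $T_i$. By the induction used for \Cref{thm:time}, each member of $\Ah(G)\setminus\{T\}$ is reported exactly once. The whole algorithm trims the input to a graph $G$ with forced edges $F$, finds some $T\in\Ah(G)$, reports $F\cup T$ after $\Oh(n+m)$ time, and calls $\AllBut{G,T}$.

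\paragraph{Time and space.}
Every inner call still partitions $\Ah(G)$ by a split from \Cref{lem:split} and has one child per part. So the recursion tree has $N$ leaves and~\eqref{eq:total} holds. An inner call now takes $\Oh(m(G)+\sum_i m(G_i))$ time, which is $\Oh(N)$ in total.

The argument $T$ is passed in one global array indexed by heads. A call reads this array on entry to determine $q$. The reporting pass does not write to it, so the first recursive call finds $T_q$ already in place. After that $T$ is no longer needed, and we overwrite it with $T_i$ before each further recursive call. A waiting call thus stores only $\Oh(1)$ more words than in \Cref{sec:space}.

\paragraph{Delay.}
We regard a call on a graph without edges as a constant-time step of its parent. A \emph{move} is entering or leaving any other call, and an \emph{event} is a move or a report. The time between two consecutive events is $\Oh(m)$. Indeed, it is spent within a single call. Apart from handling the trees $T_i$, that call works for $\Oh(m)$ time in total. Handling $T_i$ takes constant time if $G_i$ has no edges, and otherwise takes $\Oh(m)$ time and is directly followed by an event. A report itself takes $\Oh(n)=\Oh(m)$ time.

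Each reporting pass makes $s\ge1$ reports. There are three kinds of moves.
\begin{enumerate}
\item We enter a call of even depth. The next event is a report.
\item We arrive in a call of odd depth, from its parent or from a child. Its reporting pass is still to come, so the next event is a report or a move of the first kind.
\item We return from a child to a call of even depth. Either the next event is a move of the second kind, or the algorithm ends.
\end{enumerate}
Hence at most three moves separate two consecutive reports, and the delay is $\Oh(m)$. This completes the proof of our main result.

\mainthm*

\end{document}
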